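\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Umin}{\mathcal{U}_{\min}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Polarization and Tingley's problem]{Polarization of minimal tripotents and Tingley's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Polo and Peralta that a surjective isometry between the unit spheres of two weakly compact JB$^*$-triples is the restriction of a surjective real linear isometry. A single argument covers all ranks and all types of factors. It rests on a polarization formula for two minimal tripotents, which we derive from the Jordan identity. The only other tools are the elementary properties of Peirce projections and the spectral decomposition of an element.
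\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Write $S(X)$ for the unit sphere of a Banach space $X$. In 1987, D. Tingley \cite{Ting} asked if every surjective isometry $f:S(X)\to S(Y)$ is the restriction of a real linear isometry of $X$ onto $Y$. The Mazur--Ulam theorem and its refinement by P. Mankiewicz \cite{Mank} answer the corresponding questions for whole spaces and for closed unit balls. For spheres, progress was long made one class of spaces at a time.\smallskip

For compact operators and their Jordan analogues, the weakly compact JB$^*$-triples, the first answer was given by A.M. Peralta and R. Tanaka \cite{PeTan}, under restrictions on the rank. F.J. Fern\'andez-Polo and Peralta removed these restrictions in \cite[Theorem 2.5]{FerPe}. The combined proof uses the description of the closed faces of the unit ball, Mankiewicz's theorem, and an analysis of quadrangles and trangles. The extension is then built separately for direct sums, for factors of types 1, 2 and 3, for finite dimensional factors, and for spin factors. Later, Peralta \cite{Pe20} allowed the target to be any Banach space, building on \cite{MoOz,BCFP,KalPe}. He also extended surjective isometries between the sets of minimal tripotents of two atomic JBW$^*$-triples \cite{Pe22}, in a paper which again relies on the quadrangles and trangles of \cite{FerPe}.\smallskip

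A recent preprint of OpenAI \cite{OAI} solves Tingley's problem for all Banach spaces. There, a maximal defect is attained in an ultrapower, two chords are aligned by Darbo's fixed point theorem, the aligned configuration is excluded by a series of estimates, and the Mazur--Ulam theorem gives linearity.\smallskip

The purpose of this note is to prove the theorem of Fern\'andez-Polo and Peralta (Theorem \ref{t main} below) with none of these tools and with no distinction of types or ranks. We do not recover the more general results of \cite{Pe20,OAI}. The proof consists of three observations on the unit sphere of a single weakly compact JB$^*$-triple.
\begin{enumerate}[$(a)$]
\item The metric tells which points are minimal tripotents (Proposition \ref{p minimal}).
\item Each point is determined by its distances to the minimal tripotents (Proposition \ref{p identity}).
\item If $e,v$ are minimal tripotents, $\varphi_e$ is the functional supported at $e$, $p=\|e+v\|^2$ and $q=\|e-v\|^2$, then (Proposition \ref{p polarization})
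$$\re\varphi_e(v)=\frac{(p-q)(p+q-2)}{2(p+q)}.$$
\end{enumerate}
By $(a)$ and $(c)$, the mapping $f$ agrees with a real linear isometry on the minimal tripotents, and by $(b)$ it does so everywhere. Section \ref{s sphere} contains $(a)$ and $(b)$, Section \ref{s polarization} contains $(c)$, and the theorem is deduced in Section \ref{s construction}.\smallskip

Several ideas are borrowed. Reading $\re\varphi_e(v)$ from the two distances $\|e\pm v\|$ is an idea of \cite[proof of Theorem 3.12]{FerPe}. Formula $(c)$ could also be extracted from \cite[Proposition 3.3]{FerPe}, which is proved by going through the list of subtriples generated by two minimal tripotents. Our contribution is to prove it directly and to observe that it already yields the linear map. The passage from norming functionals to a linear map is a familiar device (compare \cite[Lemma 6]{MoOz}). The use of points at distance two in $(a)$ goes back to \cite{Ting} and to the preservation of maximal faces in \cite{ChDo}. Finally, $(b)$ is an analogue of the identity principle for Schatten classes of Fern\'andez-Polo, E. Jord\'a and Peralta \cite[Proposition 2.10]{FJP}, which generalizes a result of G. Nagy and plays the same role in \cite{FJP} as $(b)$ does here.

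\subsection{Background on JB$^*$-triples}

A \emph{JB$^*$-triple} \cite{Ka83} is a complex Banach space $E$ with a continuous product $\{a,b,c\}=L(a,b)c$, symmetric and bilinear in $a,c$ and conjugate linear in $b$, such that $L(a,a)$ is hermitian with non-negative spectrum, $\|\{a,a,a\}\|=\|a\|^3$, and the \emph{Jordan identity}
$$[L(a,b),L(c,d)]=L(\{a,b,c\},d)-L(c,\{b,a,d\})$$
holds. Put $Q(a)b=\{a,b,a\}$. We use three standard consequences of this identity:
\begin{align}
L(Q(a)b,b)&=L(a,Q(b)a),\label{J1}\\
2\{c,b,\{a,b,c\}\}&=\{a,b,Q(c)b\}+Q(c)Q(b)a,\label{J2}\\
Q(Q(a)b)&=Q(a)Q(b)Q(a).\label{J3}
\end{align}
The first is the case $(c,d)=(a,b)$, the second is the case $d=b$ evaluated at $c$, and the third is the fundamental formula. For these and the other algebraic facts in this subsection, see \cite[\S 1.2]{Chu}.\smallskip

A \emph{tripotent} is an element $u$ with $\{u,u,u\}=u$. It splits $E$ as $E_2(u)\oplus E_1(u)\oplus E_0(u)$, where $L(u,u)$ acts on $E_j(u)$ as the scalar $j/2$. The corresponding projections are denoted by $P_j(u)$. The \emph{Peirce rules} say that
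$$\{E_i(u),E_j(u),E_k(u)\}\subseteq E_{i-j+k}(u),$$
where $E_l(u)=\{0\}$ for $l\notin\{0,1,2\}$, and that $L(a,b)=L(b,a)=0$ for $a\in E_2(u)$ and $b\in E_0(u)$. Two tripotents $u,w$ are \emph{orthogonal} if $w\in E_0(u)$. In that case $u+w$ is a tripotent and $L(u+w,u+w)=L(u,u)+L(w,w)$.\smallskip

A tripotent $e\neq0$ is \emph{minimal} if $E_2(e)=\mathbb{C}e$, and $\Umin(E)$ is the set of minimal tripotents. For $e\in\Umin(E)$ we define the linear functional $\varphi_e$ by $P_2(e)x=\varphi_e(x)e$. The Peirce rules give
\begin{equation}\label{eq Qe}
Q(e)x=\overline{\varphi_e(x)}\,e\qquad(x\in E).
\end{equation}

The triple $E$ is \emph{weakly compact} if all the operators $Q(a)$ are weakly compact. Equivalently, $E$ is a $c_0$-sum of elementary JB$^*$-triples, an \emph{elementary} triple being the closed span of the minimal tripotents of a Cartan factor \cite{BuChu}. We shall not need this decomposition. The analytic facts that we quote are the following, where $u$ is any tripotent.
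\begin{enumerate}[(F1)]
\item The projections $P_j(u)$ are contractive, and $\|a+b\|=\max\{\|a\|,\|b\|\}$ for $a\in E_2(u)$ and $b\in E_0(u)$ \cite[Corollary 1.2 and Lemma 1.3]{FriRu}. In particular, $\|\varphi_e\|=1$ for $e\in\Umin(E)$.
\item If $\|x\|=1$ and $P_2(u)x=u$, then $P_1(u)x=0$ \cite[Lemma 1.6]{FriRu}.
\item If $E$ is weakly compact, each $x\neq0$ is a finite or norm convergent sum $\sum_k\lambda_ke_k$, with mutually orthogonal minimal tripotents $e_k$ and $\|x\|=\lambda_1\geq\lambda_2\geq\dots>0$ \cite[Remark 4.6]{BuChu}.
\end{enumerate}

The example to keep in mind is the space $K(H,H')$ of compact operators between two complex Hilbert spaces, with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. Its minimal tripotents are the rank one operators of norm one, $\varphi_e(x)=\operatorname{tr}(e^*x)$, and (F3) is the singular value decomposition.

\section{Minimal tripotents in the unit sphere of a weakly compact JB$^*$-triple}\label{s sphere}

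Let us say that a minimal tripotent $e$ \emph{norms} an element $x$ if $\varphi_e(x)=\|x\|$. In any JB$^*$-triple, (F2) and the Peirce rules show that
\begin{equation}\label{eq norms}
e\hbox{ norms }x\quad\Longrightarrow\quad x-\|x\|e\in E_0(e)\ \hbox{ and }\ Q(x)e=\|x\|^2e.
\end{equation}
In the rest of this section, $E$ is a non-zero weakly compact JB$^*$-triple. We begin with the case of equality in the triangle inequality (compare \cite[Proposition 2.2]{FerPe}).

\begin{lemma}\label{l norming}
Let $x,y\in E$ and $e,v\in\Umin(E)$.
\begin{enumerate}[$(a)$]
\item Some minimal tripotent norms $x$. Hence $\|x\|=\max_{w\in\Umin(E)}\re\varphi_w(x)$.
\item $\|x+y\|=\|x\|+\|y\|$ if and only if some minimal tripotent norms both $x$ and $y$.
\item $\|x+e\|=\|x\|+1$ if and only if $e$ norms $x$, and $\|v+e\|=2$ only if $v=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, take $e_1$ in (F3). In $(b)$ sufficiency is clear, and for necessity any minimal tripotent norming $x+y$ will do. Statement $(c)$ follows from $(b)$ once we know that a minimal tripotent is normed only by itself. If $w$ norms $e$, then $w=Q(e)w\in\mathbb{C}e$ by \eqref{eq norms} and \eqref{eq Qe}, and $\varphi_w(e)=1=\varphi_w(w)$ gives $w=e$.
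\end{proof}

Minimal tripotents can now be described by distances within the sphere.

\begin{proposition}\label{p minimal}
A point $y\in S(E)$ is a minimal tripotent if and only if there is $x\in S(E)$ such that $\|x-y\|=2$ and
$$z\in S(E),\ \|x-z\|=2\quad\Longrightarrow\quad\|y-z\|\leq1.$$
\end{proposition}

\begin{proof}
If $y$ is a minimal tripotent, take $x=-y$. When $\|y+z\|=2$, the tripotent $y$ norms $z$, so $z-y=P_0(y)z$ has norm at most one.

Conversely, given $x$ as in the statement, let $e\in\Umin(E)$ norm both $y$ and $-x$. Then $y=e+y_0$ with $y_0\in E_0(e)$. If $y_0\neq0$, the element $z=e-y_0/\|y_0\|$ has norm one and is normed by $e$. Thus $\|x-z\|=2$, although $\|y-z\|=1+\|y_0\|>1$. Hence $y=e$.
\end{proof}

The next proof recovers the spectral decomposition of a point, term by term, from its distances to the minimal tripotents.

\begin{proposition}\label{p identity}
If $x,y\in S(E)$ and $\|x+e\|=\|y+e\|$ for every $e\in\Umin(E)$, then $x=y$.
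\end{proposition}

\begin{proof}
Write $x=\sum_k\lambda_ke_k$ as in (F3). For $n\geq0$ not exceeding the number of terms, put
$$u_n=\sum_{k\leq n}e_k,\qquad s_n=\sum_{k\leq n}\lambda_ke_k,\qquad x_n=x-s_n,\qquad y_n=y-s_n.$$
Then $s_n\in E_2(u_n)$, $\|s_n\|\leq1$ and $x_n\in E_0(u_n)$. We show by induction that $y_n\in E_0(u_n)$, which is trivial for $n=0$, and we obtain $\|y_n\|\leq\|x_n\|$ along the way. This suffices, for then $\|x-y\|\leq2\|x_n\|$ for all $n$.

Assume that $y_n\in E_0(u_n)$. For a minimal tripotent $e$ of $E$ lying in $E_0(u_n)$, the hypothesis and (F1) give $\max\{\|s_n\|,\|x_n+e\|\}=\max\{\|s_n\|,\|y_n+e\|\}$. Thus
\begin{equation}\label{eq tails}
\|x_n+e\|=\|y_n+e\|\quad\hbox{whenever one of the two sides exceeds }1.
\end{equation}
If $y_n\neq0$, let $e$ norm $y_n$. By \eqref{eq norms} and the Peirce rules, $e=\|y_n\|^{-2}Q(y_n)e$ lies in $E_0(u_n)$, so \eqref{eq tails} gives $1+\|y_n\|=\|x_n+e\|\leq1+\|x_n\|$. Hence $\|y_n\|\leq\|x_n\|$ in all cases, and we are done if $x_n=0$.

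Otherwise $\|x_n\|=\lambda_{n+1}>0$, and \eqref{eq tails} gives
$$\|y_n+e_{n+1}\|=1+\lambda_{n+1}\geq1+\|y_n\|.$$
Therefore $\|y_n\|=\lambda_{n+1}$, and $e_{n+1}$ norms $y_n$ by Lemma \ref{l norming}$(c)$. By \eqref{eq norms}, the element $y_{n+1}=y_n-\lambda_{n+1}e_{n+1}$ lies in $E_0(e_{n+1})\cap E_0(u_n)\subseteq E_0(u_{n+1})$.
\end{proof}

\section{A polarization formula for two minimal tripotents}\label{s polarization}

The formula is easily explained when $e$ and $v$ are $2\times2$ matrices of rank one and norm one. Then $\|e\pm v\|^2$ is an eigenvalue of $(e\pm v)^*(e\pm v)$. This matrix has trace $2\pm2\re\varphi_e(v)$, and its determinant does not depend on the sign. Subtracting the two characteristic equations eliminates the determinant and leaves $\re\varphi_e(v)$.

We shall obtain the same two equations in an arbitrary JB$^*$-triple $E$. We need two symmetry relations, the first of which is known from \cite[Lemma 2.2]{FriRu}.

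\begin{lemma}\label{l symmetry}
For $e,v\in\Umin(E)$ and $x\in E$ we have
$$\varphi_e(v)=\overline{\varphi_v(e)}\qquad\hbox{and}\qquad\varphi_e(Q(x)v)=\varphi_v(Q(x)e).$$
\end{lemma}

\begin{proof}
Denote the left and right sides of either equality by $\alpha$ and $\beta$. Put $b=v$ for the first equality and $b=Q(x)v$ for the second. In both cases $Q(e)b=\overline{\alpha}e$ and $Q(b)e=\beta b$, by \eqref{eq Qe} and \eqref{J3}. So \eqref{J1} gives $\overline{\alpha}L(e,b)=\overline{\beta}L(e,b)$, and evaluating at $e$ we get $\alpha^2=\alpha\beta$. Exchanging $e$ and $v$ gives $\beta^2=\alpha\beta$. Hence $(\alpha-\beta)^2=0$.
\end{proof}

\begin{proposition}\label{p polarization}
Let $e,v\in\Umin(E)$, $p=\|e+v\|^2$ and $q=\|e-v\|^2$. Then
$$\re\varphi_e(v)=\frac{(p-q)(p+q-2)}{2(p+q)}.$$
\end{proposition}

\begin{proof}
Put $x=e+v$, $\alpha=\varphi_e(v)$, $\lambda=1+\alpha$ and $\kappa=\overline{\varphi_e(Q(x)v)}$. By \eqref{eq Qe} and Lemma \ref{l symmetry},
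$$Q(e)x=\overline{\lambda}e,\qquad Q(v)x=\lambda v,\qquad Q(e)Q(x)v=\kappa e,\qquad Q(v)Q(x)e=\kappa v.$$
Let $D=L(x,x)=L(e,x)+L(v,x)$ and $m=\{e,x,v\}$. The first two equalities say that
$$(D-\overline{\lambda})e=m=(D-\lambda)v.$$
By \eqref{J2} we have $2\{e,x,m\}=\overline{\lambda}m+\kappa e$ and $2\{v,x,m\}=\lambda m+\kappa v$, which add up to $2Dm=(\lambda+\overline{\lambda})m+\kappa x$. Consequently,
\begin{equation}\label{eq characteristic}
(D-\lambda)(D-\overline{\lambda})x=(D-\lambda)m+(D-\overline{\lambda})m=\kappa x.
\end{equation}

We claim that $|p-\lambda|^2=\kappa$. If $x=0$, then $p=\lambda=\kappa=0$. If $x\neq0$, choose a minimal tripotent $w$ norming $x$. When $E$ is weakly compact, which is the only case used later, Lemma \ref{l norming}$(a)$ provides $w$. (In general, apply that lemma to the closed span of $\Umin(E)$, which is a weakly compact ideal of $E$ \cite[Proposition 4.7]{BuChu}.) By \eqref{eq norms} and the Peirce rules, $D^kx\in p^k\|x\|w+E_0(w)$ for $k\geq0$. Applying $\varphi_w$ to \eqref{eq characteristic} proves the claim.

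In particular $\kappa$ is real. Since $Q(x)v=\overline{\alpha}e+2\{e,v,v\}+v$, we have $\kappa=c+2a$, where $a=\re\alpha$ and $c=2\varphi_e(\{e,v,v\})$. Replacing $v$ with $-v$ changes the sign of $\alpha$ and leaves $c$ unchanged. We thus have the two equations
$$|p-1-\alpha|^2=c+2a,\qquad|q-1+\alpha|^2=c-2a.$$
Their difference is $(p-q-2a)(p+q-2)=4a$, that is, $(p-q)(p+q-2)=2a(p+q)$. Finally, $p+q>0$ because $e\neq0$.
\end{proof}

\section{Construction of the real linear isometry}\label{s construction}

The three propositions give the main result at once.

\begin{theorem}\label{t main}
Let $E$ and $B$ be weakly compact JB$^*$-triples. Every surjective isometry $f:S(E)\to S(B)$ is the restriction of a unique surjective real linear isometry $T:E\to B$.
\end{theorem}

\begin{proof}
Uniqueness is clear, and we may assume that $E$ and $B$ are non-zero. By Proposition \ref{p minimal}, $f$ maps $\Umin(E)$ onto $\Umin(B)$. Let $e,v\in\Umin(E)$. Since $\|f(v)-f(-v)\|=2$, Lemma \ref{l norming}$(c)$ gives $f(-v)=-f(v)$. Hence $\|f(e)\pm f(v)\|=\|e\pm v\|$, and Proposition \ref{p polarization} yields
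$$\re\varphi_{f(e)}(f(v))=\re\varphi_e(v).$$
For $v_1,\dots,v_n\in\Umin(E)$ and $t_1,\dots,t_n\in\mathbb{R}$, Lemma \ref{l norming}$(a)$, applied in $B$ and in $E$, now shows that
$$\Big\|\sum_jt_jf(v_j)\Big\|=\max_{e\in\Umin(E)}\sum_jt_j\re\varphi_{f(e)}(f(v_j))=\Big\|\sum_jt_jv_j\Big\|.$$
So $\sum_jt_jv_j\mapsto\sum_jt_jf(v_j)$ is a well defined real linear isometry from the real span of $\Umin(E)$ onto that of $\Umin(B)$. Both spans are dense by (F3), so it extends to a surjective real linear isometry $T:E\to B$.

Given $x\in S(E)$, put $y=T^{-1}f(x)\in S(E)$. For every $e\in\Umin(E)$,
$$\|y+e\|=\|f(x)-f(-e)\|=\|x+e\|.$$
By Proposition \ref{p identity}, $y=x$, that is, $f(x)=T(x)$.
\end{proof}

The theorem applies, in particular, to $K(H,H')$ for Hilbert spaces of any dimensions. The supplement for elementary triples stated in \cite[Theorem 4.1]{FerPe} is now a question about linear maps, which was settled by T. Dang.

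\begin{corollary}
If $E$ and $B$ are elementary JB$^*$-triples of rank at least two, the extension $T$ is complex linear or conjugate linear.
\end{corollary}

\begin{proof}
The biduals of $E$ and $B$ are Cartan factors of rank at least two. A surjective real linear isometry between two such factors is complex linear or conjugate linear \cite[Proposition 2.6]{Da}. Apply this to $T^{**}$ and restrict to $E$.
\end{proof}

\end{document}
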